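\documentclass{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}

\title{Maximal additive energy and the optimal range of Poissonian pair correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $(a_n)_{n\in\NN}$ be a sequence of distinct integers whose first $N$ terms have additive energy at least $\kappa N^3$ for infinitely many $N$, where $\kappa>0$. Larcher and Stockinger proved that no dilate $(\{a_n\alpha\})_{n\in\NN}$ has Poissonian pair correlations. We prove that no dilate has a finite limiting pair correlation function of any kind. Moreover, the Poisson law cannot hold on an interval $(0,S]$ with $S>\sqrt{7/(18\kappa)}$, and the deviation from this law is at least of order $\kappa$. Both the constant $7/18$ and the order $\kappa$ are best possible.
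\end{abstract}

\section{Introduction and statement of main results}

\begin{defi}
For a sequence $(x_n)_{n\in\NN}$ in $\RR/\ZZ$ and $s>0$ put
$$
R_N(s):=\frac1N\,\#\Big\{1\le m\ne n\le N:\ \|x_m-x_n\|\le \frac sN\Big\},
$$
where $\|x\|$ is the distance from $x$ to $\ZZ$. The sequence obeys the \emph{Poisson law at $s$} if $R_N(s)\to2s$ as $N\to\infty$. It has \emph{Poissonian pair correlations} if this holds at every $s>0$.
\end{defi}

Throughout, $x_n=\{a_n\alpha\}$, where $\alpha$ is real and the $a_n$ are distinct integers, and $A_N=\{a_1,\dots,a_N\}$. Pair correlations of such sequences have been studied since the work of Rudnick and Sarnak \cite{RS}. Aistleitner, Larcher and Lewko \cite{ALL} related them to the \emph{additive energy}
$$
E(A):=\#\{(a,b,c,d)\in A^4:\ a+b=c+d\}.
$$
Bloom and Walker strengthened their criterion as follows.

\begin{theo}[in \cite{BW}]
There is a constant $C$ such that $E(A_N)\ll N^3/(\log N)^C$ implies Poissonian pair correlations for almost all $\alpha$.
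\end{theo}

We are concerned with the opposite end of the scale. Write
$$
\kappa_N:=E(A_N)/N^3,\qquad \kappa:=\limsup_{N\to\infty}\kappa_N .
$$
If $\kappa>0$, the set of $\alpha$ without Poissonian pair correlations has positive measure by Bourgain's appendix to \cite{ALL}, and full measure by Lachmann and Technau \cite{LT}. Larcher and Stockinger showed that it contains every real number.

\begin{theo}[in \cite{LS}]
If $\kappa>0$, then no $\alpha$ gives Poissonian pair correlations.
\end{theo}

Later work produced Poissonian dilates of sequences with large energy. Aistleitner, Lachmann and Technau \cite{ALT} reached $\kappa_N\gg(\log N)^{-3/4-\varepsilon}$ for almost all $\alpha$. Hauke-Treuer \cite{H} showed that suitable sequences of rough numbers are Poissonian for every badly approximable $\alpha$ but for almost no $\alpha$, which disproves the conjecture stated in \cite{LS}.

Theorem B does not say where the Poisson law breaks down, by how much, or whether another law can take its place. The bounds implicit in its proof depend on $\kappa$ through the constants in Freiman's theorem. We answer these three questions.

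\begin{theorem}\label{t1}
Suppose that $\kappa>0$, and put
$$
s_0:=\sqrt{\frac{7}{18\kappa}}.
$$
The following hold for \textbf{every} $\alpha$.
\begin{itemize}
\item[(a)] The Poisson law fails at every sufficiently small $s>0$, or it fails at every $s>s_0$. More precisely, if $\inf_{t>0}\limsup_N R_N(t)=0$, then $R_N(s)$ does not have a finite limit for any $s>s_0$.
\item[(b)] The set of $s$ for which $R_N(s)$ has a finite limit is bounded. If $t<s$ both belong to it, then $s\le(1+\lim_N R_N(t))/\kappa$.
\end{itemize}
\end{theorem}

The constant $7/18$ cannot be replaced by a smaller one.

\begin{theorem}\label{t2}
Let $\alpha$ be irrational and $0<c<7/18$. For every sufficiently large $S$ there is a sequence of distinct positive integers with
$$
\liminf_{N\to\infty}\kappa_N\ge c/S^2
$$
such that $(\{a_n\alpha\})_{n\in\NN}$ obeys the Poisson law at every $s\in(0,S]$. If $c<2/9$, the sequence can be taken strictly increasing.
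\end{theorem}

Thus the order $\kappa^{-1/2}$ remains optimal for increasing sequences, although we do not determine the best constant in that subclass. The next theorem gives the size of the deviation, for each individual $N$.

\begin{theorem}\label{t3}
(a) For every sequence of distinct integers, every $N$ and every $\alpha$,
$$
\sup_{0<s\le 3/\kappa_N}|R_N(s)-2s|\ \ge\ \frac{\kappa_N}{7}.
$$
(b) Let $\alpha$ be badly approximable, and let $\psi:[1,\infty)\to[1,\infty)$ be nondecreasing with $\psi(x^2)\le C\psi(x)$ for all $x$. There is a strictly increasing sequence of positive integers such that, for all large $N$,
$$
\kappa_N\gg\frac1{\psi(N)}\qquad\text{and}\qquad \sup_{0<s\le N^{1/20}}|R_N(s)-2s|\ll\frac1{\psi(N)} .
$$
The implied constants depend only on $\alpha$ and $C$.
\end{theorem}

For a Poissonian sequence, monotonicity makes $R_N(s)\to2s$ uniform on bounded intervals. So part (a) also contains Theorem B, and its proof needs no structure theorem. In part (b), $\psi$ may be constant or may tend to infinity arbitrarily slowly. Hence Theorem B cannot be extended to $E(A_N)=\Omega(N^3/\varphi(N))$ for any $\varphi\to\infty$. This answers the second half of Problem 1 in \cite{LSsurvey} in the negative. We expect that the hypothesis of Theorem B is necessary for each individual sequence, but we have not been able to prove this.

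\begin{conj}
If $E(A_N)=o(N^3)$, then $(\{a_n\alpha\})_{n\in\NN}$ has Poissonian pair correlations for at least one $\alpha$.
\end{conj}

The proofs are phrased in terms of
$$
r_N(v):=\#\{(a,b)\in A_N^2:\ a-b=v\}.
$$
We have $r_N(v)\le r_N(0)=N$ and
$$
E(A_N)=\sum_{v}r_N(v)^2,\qquad NR_N(s)=\sum_{v\ne0,\ \|v\alpha\|\le s/N}r_N(v).
$$
From \cite{LS} we take the idea that a single $v\neq0$ with $r_N(v)\gg N$ and $\|v\alpha\|\ll1/N$ obstructs the Poisson law. By varying $N$ instead of $s$, we show that such differences can be detected at one value of $s$. (An empty maximum is $0$.)

\begin{prop}\label{p1}
If $R_N(s)$ has a finite limit and $0<t<s$, then
$$
\max\{r_N(v):\ t/N\le\|v\alpha\|\le s/N\}=o(N).
$$
\end{prop}

The main work is to bound the energy when no such differences occur.

\begin{prop}\label{p2}
Let $s>0$. Suppose that $R_N(s)=O(1)$ and
\begin{equation}\label{noatom}
\max\{r_N(v):\ v\ne0,\ \|v\alpha\|\le s/N\}=o(N).
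\end{equation}
Then $\kappa\le 7/(18s^2)$.
\end{prop}

To prove this we split $A_N$ into additively independent pieces, in the manner of Green and Sisask \cite{GS}. Each piece turns out to be well separated on the circle, with earlier terms further apart than later ones. A weighted count of gaps, related to the spacing problem of de Bruijn and Erd\H os \cite{BE}, then gives the constant.

\section{Proof of Theorem 1}

We begin with two elementary estimates. Cut the circle into $\lceil N/s\rceil$ equal half-open arcs, called cells, and let the $j$-th cell contain $k_j$ of the first $N$ points. Then $\sum_jk_j^2\le N(1+R_N(s))$. For fixed $s'$, an arc of length $s'/N$ meets $O(1)$ cells, and $2k_ik_j\le k_i^2+k_j^2$. Hence, for any sequence on the circle with $R_N(s)=O(1)$ and any fixed $s'>0$,
\begin{equation}\label{occ}
\begin{gathered}
R_N(s')=O(1),\quad\text{and every arc of length $s'/N$}\\
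\text{contains $O(\sqrt N)$ of the first $N$ points.}
\end{gathered}
\end{equation}

The second estimate holds for all $N$, $s$ and $\alpha$:
\begin{equation}\label{loc}
E(A_N)\le\Big\lceil\frac Ns\Big\rceil\sum_{\|v\alpha\|\le s/N}r_N(v)^2 .
\end{equation}
To see it, fix $u$ and sort the pairs $(a,b)\in A_N^2$ with $a-b=u$ by the cell containing $a\alpha$. By Cauchy--Schwarz, at least $r_N(u)^2/\lceil N/s\rceil$ quadruples satisfy $a-b=a'-b'=u$ and $\|(a-a')\alpha\|\le s/N$. Now sum over $u$, and count the same quadruples according to $v=a-a'=b-b'$.

\medskip\noindent\textit{Proof of Proposition \ref{p1}.}
Let $t/N\le\|v\alpha\|\le s/N$ and $M=\lfloor s/\|v\alpha\|\rfloor$. Then $N\le M\le sN/t$ and
$$
\frac{s}{M+1}<\|v\alpha\|\le\frac sM .
$$
Consider the pairs counted by $(M+1)R_{M+1}(s)$. By \eqref{occ}, only $O(\sqrt M)$ of them involve the index $M+1$. The others are also counted by $MR_M(s)$, and none of them has difference $v$. Therefore
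$$
r_N(v)\le r_M(v)\le MR_M(s)-(M+1)R_{M+1}(s)+O(\sqrt M).
$$
Since $R_M(s)$ converges, the right side is $o(N)$, uniformly in $v$. \hfill$\square$

\medskip\noindent\textit{Proof of Proposition \ref{p2}.}
We use three standard facts on finite nonempty sets of integers, see \cite[Chapters 2 and 6]{TV}.
\begin{itemize}
\item (Balog--Szemer\'edi--Gowers) If $E(X)\ge\eta|X|^3$, then some $Y\subseteq X$ has $|Y|\gg_\eta|X|$ and $|Y-Y|\ll_\eta|X|$.
\item (Ruzsa) $|Z|\,|X-Y|\le|X-Z|\,|Z-Y|$.
\item (Pl\"unnecke--Ruzsa) If $|X-X|\le K|X|$, then $|X+X-X|\le K^3|X|$.
\end{itemize}
We also need the classical bound
\begin{equation}\label{twothirds}
E(X)\le\tfrac23|X|^3+O(|X|^2).
\end{equation}
Indeed, $O(|X|^2)$ of the quadruples have a repeated entry. The others come in groups of eight, one for each solution of $a+d=b+c$ with $a<b<c<d$. Each such solution gives two increasing triples $(a,b,d)$ and $(a,c,d)$, and no triple arises twice. So there are at most $\frac12\binom{|X|}3$ groups.

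\medskip\noindent\textit{Step 1: splitting the energy.}
Fix $\varepsilon>0$ and let $N$ run through a sequence along which $\kappa_N\to\kappa$. Implied constants are independent of $N$. As long as the remaining part of $A_N$ has energy greater than $\varepsilon^4N^3$, and hence has $\gg N$ elements, we remove from it a set given by the Balog--Szemer\'edi--Gowers theorem. This yields a partition $A_N=C_0\cup C_1\cup\dots\cup C_p$ with $p=O(1)$ and
$$
E(C_0)\le\varepsilon^4N^3,\qquad |C_i|\gg N,\quad |C_i-C_i|\ll N\quad(1\le i\le p).
$$
Pass to a subsequence on which $p$ is constant and each ratio $|C_i-C_j|/N$, $1\le i,j\le p$, is either bounded or tends to infinity. Write $i\sim j$ in the first case. By Ruzsa's inequality this is an equivalence relation. Let $B_1,\dots,B_q$ be the unions of the $C_i$ over its classes. Then $|B_j|\gg N$ and $|B_j-B_j|\ll N$, so $|B_j+B_j-B_j|\ll N$.

If $i\not\sim j$ and $Z=C_i\cap(C_j+u)$, Ruzsa's inequality applied to $C_i$, $C_j+u$ and $Z$ gives
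$$
|Z|\le\frac{|C_i-C_i|\,|C_j-C_j|}{|C_i-C_j|}=o(N),
$$
uniformly in $u\in\ZZ$. Suppose that a solution of $a-b=c-d$ in $\bigcup_jB_j$ does not lie in a single $B_j$. Then one of the pairs $(a,b)$, $(c,d)$, $(a,c)$ is split between two of these sets. Once the other two entries are chosen, there are $o(N)$ choices for that pair. Thus
$$
E\Big(\bigcup_jB_j\Big)=\sum_jE(B_j)+o(N^3).
$$
Now $E(X)^{1/4}$ is the $L^4[0,1]$-norm of $\sum_{x\in X}e^{2\pi ix\theta}$. The triangle inequality and \eqref{twothirds} give
\begin{equation}\label{split}
E(A_N)^{1/4}\le\Big(\frac23\sum_{j=1}^q|B_j|^3+o(N^3)\Big)^{1/4}+\varepsilon N .
\end{equation}

\noindent\textit{Step 2: each piece is well separated.}
Let $B$ be one of the $B_j$, and let
$$
V=\{v\in B-B:\ \|v\alpha\|\le2s/N\}.
$$
Count the solutions of $b+v=b'+v'$ with $b,b'\in B$ and $v,v'\in V$. Since $|B+V|\ll N$, Cauchy--Schwarz shows that there are $\gg N|V|^2$ of them. On the other hand every solution has $\|(b-b')\alpha\|\le4s/N$, so by \eqref{occ} there are $\ll N|V|$. Hence $|V|=O(1)$.

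Put $\tau_n=\max(n/N,1/2)$. Call two distinct elements $a_m,a_n\in B$ \emph{close} if
$$
\|x_m-x_n\|\le\frac{s}{N\max(\tau_m,\tau_n)} .
$$
Their difference then lies in $V\setminus\{0\}$. For $v\in V$ let $M(v)$ be the largest integer $M\le N$ with $M\|v\alpha\|\le s$. Then $M(v)\ge\lfloor N/2\rfloor$, and a close pair with difference $v$ has $m,n\le M(v)$. By \eqref{noatom}, applied with $M(v)$ in place of $N$, the number of close pairs is at most
$$
\sum_{v\in V\setminus\{0\}}r_{M(v)}(v)=o(N).
$$
Deleting $o(N)$ elements from each $B_j$, we obtain sets $B_j'$ without close pairs.

\medskip\noindent\textit{Step 3: counting gaps.}
Let $k=|B_j'|$, so that $k\ge2$ for large $N$. The points $x_n$ with $a_n\in B_j'$ cut the circle into arcs of lengths $g_1,\dots,g_k$. If the $i$-th arc has endpoints $x_m$ and $x_n$, then
$$
\frac{s^2}{N^2g_i^2}\le\max(\tau_m,\tau_n)^2\le\tau_m^2+\tau_n^2-\frac14 .
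$$
Every point is an endpoint of two arcs. Also $\sum_ig_i=1$, so $\sum_ig_i^{-2}\ge k^3$ by convexity. Summing over $i$, and then over the disjoint sets $B_j'$, we get
\begin{align*}
\frac{s^2}{N^2}\sum_{j=1}^q|B_j'|^3&\le\sum_{n\le N}\Big(2\tau_n^2-\frac14\Big)\\
&=N\int_0^1\Big(2\max\big(t,\tfrac12\big)^2-\frac14\Big)\,dt+O(1)=\frac{7N}{12}+O(1).
\end{align*}
With \eqref{split} this gives $\kappa^{1/4}\le(7/(18s^2))^{1/4}+\varepsilon$. Finally let $\varepsilon\to0$. \hfill$\square$

\medskip\noindent\textit{Proof of Theorem \ref{t1}.}
Suppose that $R_N(s)$ has a finite limit, and let $0<t<s$.

(a) If $v\ne0$ and $\|v\alpha\|\le t/N$, then $r_N(v)\le NR_N(t)$. By Proposition \ref{p1}, the maximum in \eqref{noatom} is therefore at most $NR_N(t)+o(N)$. If $\inf_t\limsup_NR_N(t)=0$, we obtain \eqref{noatom}, and Proposition \ref{p2} gives $s\le s_0$. This infimum vanishes whenever the Poisson law holds at arbitrarily small $t$, which proves the first assertion as well.

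(b) In \eqref{loc} use $r_N(v)\le N$ for $\|v\alpha\|\le t/N$, and Proposition \ref{p1} for the other $v$. This gives
$$
E(A_N)\le\lceil N/s\rceil\big(N^2+N^2R_N(t)+o(N^2)\big).
$$
Hence $\kappa s\le1+\limsup_NR_N(t)$. \hfill$\square$

\section{Proof of Theorem 2}

Step 3 above is efficient when each piece is a grid in which every second point appears early. We therefore superpose grids that are refined by repeated halving. The resulting sequence has slightly too few pairs at small distances, and we supply the missing pairs by a sparse family of clusters.

Here and in Section 4 we use the Erd\H os--Tur\'an inequality \cite[Chapter 1]{M}. For a positive measure $\mu$ of total mass $P$ on the circle, an arc $I$ and an integer $H\ge1$, it states that
\begin{equation}\label{ET}
\big|\mu(I)-P|I|\big|\ll\frac PH+\sum_{h=1}^{H}\frac{|\widehat\mu(h)|}{h}.
\end{equation}

Fix an integer $J\ge0$ and a transcendental number $\lambda>1$, and put
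$$
\sigma=\frac{1+J/2}{\lambda-1},\qquad w_i=\lceil\lambda^i\rceil\quad(i\ge1).
$$
In this section $0<s<\sigma$, and implied constants may depend on $J$, $\lambda$ and $s$.

\medskip\noindent\textit{Step 1: the grids.}
For $i\ge1$ and $0\le j\le J$ let
$$
G_{i,j}=\{k/(2^jw_i):\ 0\le k<2^jw_i\},\qquad G_{i,-1}=\emptyset.
$$
We call $G_{i,j}\setminus G_{i,j-1}$ a \emph{block} of \emph{colour} $i$ and \emph{level} $2^jw_i$. Its points are equally spaced on the circle. Their number is the level if $j=0$, and half the level otherwise. List all blocks by nondecreasing level, and list each block in increasing order. This defines a sequence $(y_n)$, in which terms of different colours may coincide.

Let $\Lambda$ be the level of the block containing $y_N$. Among $y_1,\dots,y_N$, let $n_i$ terms have colour $i$, and let $m_i$ of these lie in blocks of level less than $\Lambda$. Those $m_i$ terms form one of the sets $G_{i,j}$.

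For fixed $j$ and $p\in\{1,3\}$, the sum of the $p$-th powers of the levels $2^jw_i<\Lambda$ is at least $(1+o(1))\Lambda^p/(\lambda^p-1)$. The sum of the levels $2^jw_i\le\Lambda$ is at most $(1+o(1))\lambda\Lambda/(\lambda-1)$. Therefore
\begin{equation}\label{level}
(\sigma+o(1))\Lambda\le N\le(\lambda\sigma+o(1))\Lambda .
\end{equation}
A block of level $\ell<\Lambda$ contributes $\ell^3$ to $\sum_im_i^3$ if $j=0$, and $\ell^3-(\ell/2)^3=\frac78\ell^3$ otherwise. Using $\lambda^3-1\le3\lambda^2(\lambda-1)$, we obtain
\begin{equation}\label{cubes}
\liminf_{N\to\infty}\frac1{N^3}\sum_im_i^3\ \ge\ \frac{1+7J/8}{(\lambda^3-1)\lambda^3\sigma^3}\ \ge\ \frac{8+7J}{12(2+J)\lambda^5\sigma^2}.
\end{equation}

Put $D(N)=\sum_in_i^2$. Then $0\le D(N)-D(N-1)\le2N$, and $D(N)\asymp N^2$ by \eqref{cubes}. We claim that
\begin{equation}\label{deficit}
\#\Big\{m\ne n\le N:\ \|y_m-y_n\|\le\frac sN\Big\}=\frac{2s}{N}\big(N^2-D(N)\big)+o(N).
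\end{equation}

Terms of the same colour are at least $1/\Lambda$ apart, and $1/\Lambda>s/N$ for large $N$ by \eqref{level}. So they contribute nothing. For the same reason, any point of the circle is within $s/N$ of at most two terms of each colour.

Let $i_0$ be the largest colour present. Then $\lambda^{i_0}\asymp N$, and $n_i\ll\lambda^i$ for all $i$. Fix an integer $T\ge1$. The pairs involving a colour $i\le i_0-T$ contribute
$$
\ll\sum_{i\le i_0-T}(i_0-i)\lambda^i\ll T\lambda^{-T}N
$$
to the left side of \eqref{deficit}. They contribute $O(\lambda^{-T}N)$ to the main term, which equals $\frac{2s}N\sum_{i\ne i'}n_in_{i'}$.

There remain boundedly many pairs of blocks, with different colours $i,i'>i_0-T$. In each pair at least one block, say that of colour $i$, has been listed completely. Write it as $\{\theta+k/L:0\le k<L\}$, and write the listed part of the other as $\{\theta'+k/L':0\le k<n'\}$. Then
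$$
L/L'=2^e\lambda^{i-i'}+o(1)\qquad\text{for some integer } |e|\le J.
$$
The finitely many possible numbers $2^e\lambda^{i-i'}$ are irrational. So for each fixed $h\ne0$ the sums $\sum_{k<n'}\exp(2\pi \mathrm{i}hkL/L')$ remain bounded as $N\to\infty$.

The number of points of the first block within $s/N$ of a point $y$ is the number of integers within $sL/N$ of $L(y-\theta)$. This is $\lfloor2sL/N\rfloor$ plus the indicator function of an arc of length $\{2sL/N\}$, evaluated at $L(y-\theta)$. Sum over $y=\theta'+k/L'$ and apply \eqref{ET} with $H$ fixed but arbitrarily large. We find $2sLn'/N+o(N)$ pairs. Summing over the pairs of blocks and letting $T\to\infty$ proves \eqref{deficit}.

\medskip\noindent\textit{Step 2: the clusters.}
For $k\ge5$ let
$$
Z_k=\Big\{\frac2k+\frac h{k^3}:\ 0\le h<k\Big\}\subset\Big(0,\frac12\Big).
$$
Insert the points of $Z_k$ directly after the first term $y_N$ with $D(N)\ge k^5/5$. Clusters falling at the same place are inserted in order of $k$. Call the new sequence $(z_n)$.

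An initial segment of $(z_n)$ of large length $N'$ consists of $y_1,\dots,y_N$ and $Z_5,\dots,Z_K$, the last cluster possibly incomplete. We have $K^5/5\le D(N)$ and $(K+1)^5/5>D(N-1)$. Hence
$$
K^5/5\sim D(N),\qquad K\asymp N^{2/5},\qquad N'=N+O(N^{4/5}).
$$
We count the ordered pairs in this segment at distance at most $s/N'$.
\begin{itemize}
\item By monotonicity in $s$, the number of pairs of grid points is still given by the right side of \eqref{deficit}.
\item There are $O(\log N)$ colours, so $O(N^{4/5}\log N)$ pairs consist of a grid point and a cluster point.
\item Different clusters are at least $K^{-2}$ apart, so for large $N$ there are no pairs between them.
\item Put $H_k=sk^3/N'$. The cluster $Z_k$ contains $2\sum_{1\le h\le H_k}\max(k-h,0)\le2kH_k$ pairs. For fixed $\eta>0$ and $\eta K\le k<K$ we have $H_k\asymp_\eta\sqrt K$, so this upper bound is asymptotically attained. In total the clusters contain
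$$
(1+o(1))\frac{2s}{N'}\sum_{k\le K}k^4=\frac{2s}{N}D(N)+o(N)
$$
pairs.
\end{itemize}
These contributions add up to $2sN'+o(N')$. So $(z_n)$ obeys the Poisson law at every $s<\sigma$.

\medskip\noindent\textit{Step 3: the integers.}
Since $\alpha$ is irrational, for every $\eta>0$ there is a $Q$ such that any $Q$ consecutive multiples of $\alpha$ are $\eta$-dense on the circle. We choose distinct positive integers $a_n$ with
\begin{equation}\label{approx}
\|a_n\alpha-z_n\|\le2^{-n}.
\end{equation}
Treat the colours and the individual cluster points in order of first appearance, always using integers larger than those already used. A cluster point receives any integer satisfying \eqref{approx}. The point $k/(2^Jw_i)$ of colour $i$ receives $b_i+kq_i$. Here $b_i,q_i$ are positive integers with $\|b_i\alpha\|$ and $\|q_i\alpha-1/(2^Jw_i)\|$ so small that \eqref{approx} holds for the finitely many terms of this colour.

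If $J=0$, we can make $(a_n)$ increasing. In this case each colour is a single block, listed in order of $k$. Take $q_i$ so large that the finitely many cluster points inserted inside this block can receive integers, in the right order, between the appropriate consecutive terms $b_i+kq_i$.

Replacing $z_n$ by $a_n\alpha$ changes distances between terms with indices above $N^{1/4}$ by $o(1/N)$. By \eqref{occ} for $(z_n)$, in either sequence only $O(N^{3/4})$ pairs at distance $O(1/N)$ involve a smaller index. Hence $(\{a_n\alpha\})$ also obeys the Poisson law at every $s<\sigma$.

The integers assigned to $G_{i,j}$ form an arithmetic progression, and a progression of length $m$ has energy $(2m^3+m)/3$. Thus $E(A_{N'})\ge\frac23\sum_im_i^3$, and \eqref{cubes} yields
$$
\liminf_{N\to\infty}\kappa_N\ge\frac{c_J}{\lambda^5\sigma^2},\qquad c_J:=\frac{8+7J}{18(2+J)} .
$$
Here $c_0=2/9$ and $c_J\to7/18$. Choose $J$ with $c_J>c$, taking $J=0$ if $c<2/9$. Given $S$, choose a transcendental $\lambda$ with $S<\sigma<S+1$. As $S\to\infty$ we have $\lambda\to1$, so $c_J/(\lambda^5\sigma^2)\ge c/S^2$ for large $S$. \hfill$\square$

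\section{Proof of Theorem 3}

(a) Put $S=3/\kappa_N\ge3$ and let $\Delta$ be the supremum in question. We may assume $\Delta\le1$. Then $2S-1\le R_N(S)\le N-1$, so $N/S\ge2$ and $\lceil N/S\rceil\le3N/(2S)$.

Let $v\ne0$ and $s=N\|v\alpha\|\le S$. If $s>0$, the differences $\pm v$ make $R_N$ jump by at least $2r_N(v)/N$ at $s$, while no jump in $(0,S]$ exceeds $2\Delta$. If $s=0$, then $2r_N(v)/N\le\lim_{t\downarrow0}R_N(t)\le\Delta$. In both cases $r_N(v)\le\Delta N$. Now \eqref{loc} gives
$$
\kappa_N\le\frac3{2S}\big(1+\Delta R_N(S)\big)\le\frac3{2S}\big(1+\Delta(2S+1)\big)\le\frac{\kappa_N}2+\frac72\Delta ,
$$
and so $\Delta\ge\kappa_N/7$.

\medskip\noindent(b) Select each $n\in\NN$ independently with probability $p_n=1/\psi(n)$. This random model, with other parameters, was used for almost all $\alpha$ by Bloom, Chow, Gafni and Walker \cite{BCGW}, and for fixed $\alpha$ by Borda \cite{B}.

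The hypothesis implies $\psi(x)=x^{o(1)}$. Let $L$ be large and $P=\sum_{n\le L}p_n$. For $L^{1/4}\le n\le L$ we have $p_L\le p_n\le C^2p_L$. Hence $P\asymp Lp_L$ and $\sum_{n\le L}p_n^2\ll Lp_L^2$, and partial summation gives
$$
F(\beta):=\sum_{n\le L}p_ne^{2\pi in\beta}\ll L^{1/4}+\frac{p_L}{\|\beta\|}.
$$
As $\alpha$ is badly approximable, the points $h\alpha$ with $0\le h<2H$ are $\gg1/H$ apart. Therefore $\sum_{H\le h<2H}\|h\alpha\|^{-2}\ll H^2$, and summing over dyadic ranges we get
$$
\sum_{h=1}^L\frac{|F(h\alpha)|^2}h\ll L^{1/2}\log L+Lp_L^2\ll Lp_L^2 .
$$

Let $X_L(t)$ be the number of ordered pairs of distinct selected integers $m,n\le L$ with $\|(m-n)\alpha\|\le t$. Apply \eqref{ET} with $H=L$ to the measure $\sum_{m,n\le L}p_mp_n\delta_{(m-n)\alpha}$, whose Fourier coefficients are $|F(h\alpha)|^2$. After removing the diagonal we obtain
$$
\mathbb E X_L(t)=2tP^2+O(Lp_L^2)\qquad(0\le t\le1/2).
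$$

McDiarmid's inequality \cite{McD} concerns a function of $L$ independent variables which changes by at most $b$ when one variable is altered. It states that the function deviates from its mean by more than $u$ with probability at most $2\exp(-2u^2/(Lb^2))$. For $X_L(t)$ with $t\le L^{-9/10}$ we may take $b\ll L^{1/10}$, by the spacing of the points $n\alpha$. With $u=L^{2/3}$ the probability is at most $2\exp(-c'L^{2/15})$ for some $c'>0$. The same bound holds for the number of selected integers up to $L$. As $t$ varies, there are at most $L$ different random variables $X_L(t)$.

By the Borel--Cantelli lemma there is thus a selection $a_1<a_2<\dots$ such that, for all large $L$ and all $t\le L^{-9/10}$,
$$
\#\{n:a_n\le L\}=P+O(L^{2/3}),\qquad X_L(t)=2tP^2+O(Lp_L^2).
$$
Take $L=a_N$. Then $N\asymp L/\psi(L)$, so $L=N^{1+o(1)}$ and $\psi(N)\le\psi(L)\le C\psi(N)$ for large $N$. For $s\le N^{1/20}$ we have $s/N\le L^{-9/10}$, and hence
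$$
R_N(s)=\frac{X_L(s/N)}{N}=2s\frac{P^2}{N^2}+O(p_L)=2s+O\Big(\frac1{\psi(N)}\Big).
$$
Finally $|A_N+A_N|\le2L$, so Cauchy--Schwarz gives $E(A_N)\ge N^4/(2L)\gg N^3/\psi(N)$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{ALT} C.\ Aistleitner, T.\ Lachmann, N.\ Technau, \textit{There is no Khintchine threshold for metric pair correlations}, Mathematika, 65:929--949, 2019.
\bibitem{ALL} C.\ Aistleitner, G.\ Larcher, M.\ Lewko, \textit{Additive energy and the Hausdorff dimension of the exceptional set in metric pair correlation problems}, with an appendix by J.\ Bourgain, Israel J.\ Math., 222:463--485, 2017.
\bibitem{BCGW} T.\ F.\ Bloom, S.\ Chow, A.\ Gafni, A.\ Walker, \textit{Additive energy and the metric Poissonian property}, Mathematika, 64:679--700, 2018.
\bibitem{BW} T.\ F.\ Bloom, A.\ Walker, \textit{GCD sums and sum-product estimates}, Israel J.\ Math., 235:1--11, 2020.
\bibitem{B} B.\ Borda, \textit{Poissonian pair correlations of random subsequences of $\{n\alpha\}$}, arXiv:2612.05438, 2026.
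\bibitem{BE} N.\ G.\ de Bruijn, P.\ Erd\H os, \textit{Sequences of points on a circle}, Nederl.\ Akad.\ Wetensch.\ Proc., 52:14--17, 1949.
\bibitem{GS} B.\ Green, O.\ Sisask, \textit{On the maximal number of 3-term arithmetic progressions in subsets of $\ZZ/p\ZZ$}, Bull.\ Lond.\ Math.\ Soc., 40:945--955, 2008.
\bibitem{H} M.\ Hauke-Treuer, \textit{The bad and rough rotation is Poissonian}, arXiv:2506.01736, 2025.
\bibitem{LT} T.\ Lachmann, N.\ Technau, \textit{On exceptional sets in the metric Poissonian pair correlations problem}, Monatsh.\ Math., 189:137--156, 2019.
\bibitem{LS} G.\ Larcher, W.\ Stockinger, \textit{Pair correlation of sequences $(\{a_n\alpha\})_{n\in\NN}$ with maximal additive energy}, Math.\ Proc.\ Cambridge Philos.\ Soc., 168:287--293, 2020; arXiv:1802.02901.
\bibitem{LSsurvey} G.\ Larcher, W.\ Stockinger, \textit{On pair correlation of sequences}, arXiv:1903.09978, 2019.
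\bibitem{McD} C.\ McDiarmid, \textit{On the method of bounded differences}, Surveys in Combinatorics 1989, 148--188, Cambridge University Press, 1989.
\bibitem{M} H.\ L.\ Montgomery, \textit{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, Amer.\ Math.\ Soc., 1994.
\bibitem{RS} Z.\ Rudnick, P.\ Sarnak, \textit{The pair correlation function of fractional parts of polynomials}, Comm.\ Math.\ Phys., 194:61--70, 1998.
\bibitem{TV} T.\ Tao, V.\ Vu, \textit{Additive Combinatorics}, Cambridge University Press, 2006.
\end{thebibliography}
\end{document}
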